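\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\av}[1]{\left\langle#1\right\rangle}

\title{Periodic stripes without reflection positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u\colon\R\to\{\pm1\}$ be periodic with $\nu$ jumps per unit length, let $\delta_u(r)$ be the density of
the points $x$ where $u(x)\neq u(x+r)$, and let
\[
\E_J(u)\defeq J\nu-2\int_0^\infty v(r)\delta_u(r)\,dr
\]
be the energy of the one-dimensional sharp interface model with long range repulsion $v$. We prove that, for
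every given $\nu$, equally spaced jumps are optimal as soon as $r^2v(r)$ is nonnegative and nonincreasing. The
exponent $2$ is best possible. Convexity of $v$ is not sufficient, and this disproves a conjecture of Giuliani,
Lebowitz and Lieb. We also find the exact range of densities in which a chain of alternating Gaussian charges
crystallizes, which disproves a conjecture of B\'etermin, Kn\"upfer and Nolte.
\end{abstract}

\maketitle

\section{Introduction}
Let $u\colon\R\to\{\pm1\}$ be a periodic function with finitely many jumps in each period; we call it a
\emph{state}. Let $\nu(u)$ be its number of jumps per unit length, and let $\delta_u(r)$ be the density of the
set $\{x\colon u(x)\neq u(x+r)\}$. Given $J>0$ and a kernel $v$ with $\int_0^\infty\min(r,1)|v(r)|\,dr<\infty$,
set
\[
\E_J(u)\defeq J\nu(u)-2\int_0^\infty v(r)\delta_u(r)\,dr .
\]
Up to an additive constant, this is the energy per unit length of a system where every interface costs $J$ and
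two points interact through $u(x)u(y)v(|x-y|)$. For $v\geq0$ the two terms compete. The expected outcome is
that the minimizers, when not constant, are \emph{stripes}, i.e., translates of
$s_\ell(x)\defeq(-1)^{\lfloor x/\ell\rfloor}$ for some width $\ell$. We write $\delta_\ell$ for
$\delta_{s_\ell}$, so that $\delta_\ell(r)$ is the distance of $r/\ell$ from $2\Z$.

Our purpose is to understand which properties of $v$ force this outcome. Giuliani, Lebowitz and
Lieb~\cite{GLL06} proved periodicity for the corresponding Ising chain when $v$ is \emph{reflection positive},
that is, the Laplace transform of a positive measure. They asked for more general conditions, and singled out
the case of convex kernels. In~\cite{GLL09}, using ideas of M\"uller~\cite{Muller} and of Chen and
Oshita~\cite{ChenOshita}, they treated $\E_J$ for reflection positive kernels and, when $J$ is large enough, for
kernels which agree with a reflection positive one outside a bounded interval. They also
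conjectured~\cite[Sec.~5]{GLL09} that for small $J$ it is enough for $v$ to be of positive type. Reflection
positivity is assumed in the higher dimensional results of Daneri and Runa~\cite{DaneriRuna} as well. The
closest criterion of a different nature that we know is due to B\'etermin, Kn\"upfer and
Nolte~\cite[Sec.~2]{BKN}. In our notation it requires $v(r)\geq\sum_{k\geq1}4k^2v(2kr)$, which for $v=r^{-s}$
means $s\geq3.46\ldots$

It is convenient to compare first a state having $\nu(u)=1/\ell$ with $s_\ell$. In this case
$\delta_\ell-\delta_u$ vanishes near $0$, hence the difference of the energies
\[
\E_J(u)-\E_J(s_\ell)=2\int_0^\infty v(r)\big(\delta_\ell(r)-\delta_u(r)\big)\,dr
\]
is meaningful however singular $v$ is at the origin. Our main result is the following.

\begin{theorem}\label{th:1}
Suppose that $r^2v(r)$ is nonnegative and nonincreasing on $(0,\infty)$. Then for every $\ell>0$ and every state
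$u$ with $\nu(u)=1/\ell$
\[
\int_0^\infty v(r)\big(\delta_\ell(r)-\delta_u(r)\big)\,dr\geq0 .
\]
If $v(r)>0$ for some $r>\ell$, equality holds only for the translates of $s_\ell$.
\end{theorem}

The kernel need not be convex or continuous. For the minimizers of $\E_J$ only its tail matters, and a
reflection positive term can be added.

\begin{corollary}\label{co:1}
Let $v\geq0$ with $\int_0^\infty\min(r,1)v(r)\,dr<\infty$, and let $r_0>0$. Suppose that on $[r_0,\infty)$ we
have $v=v_1+v_2>0$, where $v_1$ is reflection positive or zero and $r^2v_2(r)$ is nonnegative and nonincreasing.
If $J>2\int_0^\infty\min(r,r_0)v(r)\,dr$, then for every $L>0$ the minimum of $\E_J$ among the $L$-periodic
states is attained, and every minimizer is a constant or a translate of some $s_\ell$.
\end{corollary}

For $J<2\int_0^\infty rv(r)\,dr$ wide stripes have negative energy, so the range of $J$ in the corollary always
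includes a modulated phase. The next theorem shows that the exponent $2$ cannot be lowered, either in
Theorem~\ref{th:1} or in Corollary~\ref{co:1}, and that convexity cannot take the place of our hypothesis.

\begin{theorem}\label{th:2}
Each of the following classes contains a kernel $v>0$, exponentially decaying and with
$\int_0^\infty rv(r)\,dr<\infty$, for which stripes are not optimal:
\begin{itemize}
\item[(a)] the kernels such that $r^av(r)$ is decreasing, for any given $a\in[0,2)$;
\item[(b)] the bounded convex kernels.
\end{itemize}
More precisely, there are positive numbers $J_j\to0$ and even, $1$-periodic states $u_j$ with mean zero such that
$\E_{J_j}(u_j)<\inf_{\ell>0}\E_{J_j}(s_\ell)\leq0$.
\end{theorem}

The kernel in (b) is of positive type by P\'olya's criterion. Being even and $1$-periodic, $u_j$ is admissible
for the problem of~\cite{GLL09} on $[0,1]$, with Neumann conditions and zero magnetization. Thus the conjecture
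recalled above is false. All our statements concern the continuous model; we do not treat the Ising chain.

The jumps $\cdots<x_0<x_1<\cdots$ of a nonconstant state can also be read as a chain of charges of alternating
sign. We have $x_{i+N}=x_i+N\ell$ for some even $N$, and we denote by $\av{\cdot}$ the mean over $i$ modulo $N$.
Let opposite charges interact through a potential $f$ and equal ones through $-f$. The energy per particle in
excess of that of the equidistant chain is
\[
D_f(u)\defeq\sum_{k\geq1}(-1)^{k+1}\big(\av{f(x_{i+k}-x_i)}-f(k\ell)\big).
\]
For identical particles, Ventevogel~\cite{Ventevogel} showed that the equidistant chain is optimal for every
convex potential. Theorem~\ref{th:1} gives the counterpart for alternating charges.

\begin{corollary}\label{co:2}
Let $f\in C^2(0,\infty)$, with $r^2f''(r)$ positive and nonincreasing. Then $D_f(u)>0$ unless the chain is
equidistant.
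\end{corollary}

This includes $f=r^{-p}$ for every $p>0$ and $f=-\log r$, as predicted in~\cite{BKN}, where the range
$p\geq0.655\ldots$ is proved. (These particular potentials can also be handled by reflection positivity, through
Lemma~\ref{le:3}.) In~\cite[Sec.~2]{BKN} it is further conjectured that the equidistant chain is optimal at
every density whenever $f$ is a completely monotone function of $r^2$. The basic case is the Gaussian, and we
solve it completely.

\begin{theorem}\label{th:3}
Let $f(r)=e^{-r^2}$ and $I(\ell)\defeq\ell^{-1}\sum_{k\in\Z}(-1)^ke^{-k^2\ell^2}$. The function $I$ has a unique
maximum point $\ell_c\approx1.573$. If $\ell\geq\ell_c$, then $D_f(u)>0$ for every chain with mean gap $\ell$
which is not equidistant. If $\ell<\ell_c$, the infimum of $D_f$ over the chains with mean gap $\ell$ is
$\frac\ell2\big(I(\ell)-I(\ell_c)\big)<0$.
\end{theorem}

\section{Two elementary inequalities}
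Theorem~\ref{th:1} will be reduced to the estimate of a product of the distances $x_j-x_i$, raised to the
exponents $(-1)^{j-i}$. We bound it with two operations. The first one cuts a distance in two parts, as
in~\cite{BKN}. The second one groups the four distances lying in a $2\times2$ block of the array $(i,j)$; blocks
of this shape are used by Battistoni and Molteni~\cite{BattistoniMolteni} to estimate a different alternating
product.

\begin{lemma}\label{le:1}
Let $a,b,c,s,t$ be positive numbers and let $k>1$. Then
\begin{gather}
(s+t)\log\frac{a+b}{s+t}\geq s\log\frac as+t\log\frac bt,\label{eq:1}\\
\log\frac{(a+b)(b+c)}{k^2}\geq\Big(1-\frac1{k^2}\Big)\log\frac{b(a+b+c)}{(k-1)(k+1)}+\frac1{k^2}\log(ac).
\label{eq:2}
\end{gather}
\end{lemma}

\begin{proof}
Both come from the concavity of the logarithm. For~\eqref{eq:2}, apply it to the identity
\[
\frac{(a+b)(b+c)}{k^2}=\Big(1-\frac1{k^2}\Big)\frac{b(a+b+c)}{k^2-1}+\frac1{k^2}\,ac.\qedhere
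\]
\end{proof}

\section{States and gaps}
Let $u$ be a state with $\nu(u)=1/\ell$. We call \emph{gaps} the numbers $g_i\defeq x_{i+1}-x_i$. We set
$d_i(k)\defeq x_{i+k}-x_i$ for integers $k\geq0$, and we extend $d_i$ to $[0,\infty)$ by linear interpolation.
Each $d_i$ is increasing, and
\begin{equation}\label{eq:3}
\av{d_i(t)}=t\ell\qquad\forall t\geq0.
\end{equation}

\begin{lemma}\label{le:2}
For every $r\geq0$ we have
\[
\delta_u(r)=\frac1\ell\Big(r+2\sum_{k\geq1}(-1)^k\av{(r-d_i(k))_+}\Big).
\]
In particular, $\delta_u(r)=r/\ell$ on the whole of $[0,h]$ if and only if every gap is at least $h$.
\end{lemma}

\begin{proof}
The mean value of $u(x-r)u(x)$ is $1-2\delta_u(r)$. The distributional derivative of $u$ has mass $2u(x_i^+)$ at
$x_i$, hence $\ell\,\delta_u'(r)=\av{u(x_i^+)u(x_i+r)}$ for almost every $r$. The product
$u(x_i^+)u(x_i+r)$ starts from $1$ and changes sign at each $r=d_i(k)$, $k\geq1$. The formula follows by
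integration, since $\delta_u(0)=0$.
\end{proof}

As a consequence,
\begin{equation}\label{eq:4}
\delta_\ell-\delta_u=\frac2\ell\sum_{k\geq1}(-1)^{k+1}\beta_k,
\qquad
\beta_k(r)\defeq\av{(r-d_i(k))_+}-(r-k\ell)_+ .
\end{equation}
By~\eqref{eq:3}, $\beta_k$ is nonnegative and vanishes outside the smallest interval containing the numbers
$d_i(k)$. Two integrations by parts give $\int f''\beta_k=\av{f(d_i(k))}-f(k\ell)$ for every $f\in C^2(0,\infty)$.
The differences $d_i(k)-k\ell$ are bounded, so when $f''=O(r^{-2})$ at infinity the series defining $D_f$
converges absolutely and
\begin{equation}\label{eq:5}
D_f(u)=\frac\ell2\int_0^\infty f''(r)\big(\delta_\ell(r)-\delta_u(r)\big)\,dr .
\end{equation}
Thus Corollary~\ref{co:2} is Theorem~\ref{th:1} for $v=f''$.

The next lemma is a form of the known result for reflection positive kernels
(see~\cite{Muller,ChenOshita,GLL06,GLL09}). We include a proof adapted to periodic states.

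\begin{lemma}\label{le:3}
For every $\alpha>0$ we have
\[
\int_0^\infty e^{-\alpha r}\delta_u(r)\,dr\leq\frac{\tanh(\alpha\ell/2)}{\alpha^2\ell},
\]
with equality if and only if $u$ is a translate of $s_\ell$.
\end{lemma}

\begin{proof}
Among periodic functions $\psi$, the mean of $2u\psi-\psi'^2-\alpha^2\psi^2$ is largest for the solution
$\varphi=\frac1{2\alpha}e^{-\alpha|\cdot|}*u$ of $-\varphi''+\alpha^2\varphi=u$. The maximum is the mean of
$u\varphi$, which is $\alpha^{-2}-2\alpha^{-1}\int_0^\infty e^{-\alpha r}\delta_u(r)\,dr$. The function $\psi$
which vanishes at the jumps and solves the same equation between them gives the value
$\alpha^{-2}-2\alpha^{-3}\ell^{-1}\av{\tanh(\alpha g_i/2)}$, and it coincides with $\varphi$ when $u=s_\ell$. We
conclude by the strict concavity of $\tanh$.
\end{proof}

\section{Logarithmic means of the distances}
For $t>0$ let
\[
\lambda(t)\defeq\av{\log\frac{d_i(t)}t}-\av{\log g_i}.
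\]

\begin{lemma}\label{le:4}
The function $\lambda$ is nonnegative and vanishes on $(0,1]$. Unless all the gaps are equal, it is positive on
$(1,\infty)$. Moreover, for integers $j$ and $k$,
\begin{align}
t\lambda(t)&\geq j\lfloor t/j\rfloor\lambda(j)&&\text{if }1\leq j\leq t,\label{eq:6}\\
2\lambda(k)&\geq\Big(1-\frac1{k^2}\Big)\big(\lambda(k-1)+\lambda(k+1)\big)&&\text{if }k\geq2.\label{eq:7}
\end{align}
\end{lemma}

\begin{proof}
The number $d_i(t)/t$ is a weighted mean of $g_i,g_{i+1},\ldots$, with weights independent of $i$. Only $g_i$
appears when $t\leq1$, while both $g_i$ and $g_{i+1}$ appear when $t>1$. The strict concavity of the logarithm
gives the first two claims.

For $t>j$ we have $d_i(t)=d_i(j)+d_{i+j}(t-j)$. Averaging~\eqref{eq:1} over $i$ we get
$t\lambda(t)\geq j\lambda(j)+(t-j)\lambda(t-j)$, and~\eqref{eq:6} follows by iteration.

Finally, take $a=g_i$, $b=d_{i+1}(k-1)$ and $c=g_{i+k}$ in~\eqref{eq:2}. Then $a+b=d_i(k)$, $b+c=d_{i+1}(k)$ and
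$a+b+c=d_i(k+1)$. Averaging over $i$ and subtracting $2\av{\log g_i}$ from both sides we get~\eqref{eq:7}.
\end{proof}

These two inequalities control all the alternating sums of $\lambda$.

\begin{lemma}\label{le:5}
Let $m\geq3$ be odd and let $m\leq t\leq m+1$. Then
\[
\sum_{k=1}^m(-1)^k\lambda(k)+\lambda(t)\geq\frac{\lambda(m)}{50}\geq\frac{\lambda(2)}{100}.
\]
\end{lemma}

\begin{proof}
For $j\leq m$ we have $j\lfloor m/j\rfloor\geq m/2$, hence $\lambda(j)\leq2\lambda(m)$ by~\eqref{eq:6}. This proves
the second inequality. From~\eqref{eq:6} we also get $\lambda(t)-\lambda(m)\geq-\lambda(m)/(m+1)$. We
apply~\eqref{eq:7} to every even $k<m$. Since $\lambda(1)=0$, the left hand side of the claim is at least
\begin{equation}\label{eq:8}
\Big(\frac12-\frac1{m+1}\Big)\lambda(m)-\Sigma,
\qquad\text{where}\qquad
\Sigma\defeq\sum_{\substack{2\leq k<m\\k\text{ even}}}\frac{\lambda(k-1)+\lambda(k+1)}{2k^2}.
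\end{equation}
If $m=3$, then $\Sigma=\lambda(3)/8$ and~\eqref{eq:8} equals $\lambda(3)/8$.

If $m=5$, then $\lambda(3)\leq\frac53\lambda(5)$, so that
$\Sigma=\frac5{32}\lambda(3)+\frac1{32}\lambda(5)\leq\frac7{24}\lambda(5)$ and~\eqref{eq:8} is at least
$\lambda(5)/24$.

Let $m\geq7$. The coefficients of $\lambda(1)$ and $\lambda(3)$ in $\Sigma$ are $\frac18$ and $\frac5{32}$, and
$\lambda(3)\leq\frac m{m-2}\lambda(m)\leq\frac75\lambda(m)$ by~\eqref{eq:6}. The sum of $k^{-2}$ over the even
$k>m$ exceeds the sum of $1/(k(k+2))$, which is $1/(2(m+1))$. Hence the other coefficients add up to
\[
\sum_{\substack{2\leq k<m\\k\text{ even}}}\frac1{k^2}-\frac9{32}
\leq\frac{\pi^2}{24}-\frac9{32}-\frac1{2(m+1)}
\leq\frac{13}{100}-\frac1{2(m+1)}.
\]
Using $\lambda(j)\leq2\lambda(m)$ for these terms we get
$\Sigma\leq\big(\frac7{32}+\frac{13}{50}-\frac1{m+1}\big)\lambda(m)$. The claim follows because
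$\frac12-\frac7{32}-\frac{13}{50}=\frac{17}{800}>\frac1{50}$.
\end{proof}

\section{The optimality of stripes}
\begin{proof}[Proof of Theorem~\ref{th:1}]
By scaling we can assume that $\ell=1$. We can also assume that the gaps are not all equal. For
$0\leq R\leq\infty$ let
\[
T(R)\defeq\int_0^R\frac{\delta_1(r)-\delta_u(r)}{r^2}\,dr .
\]
For every $s>0$ the set where $r^2v(r)>s$ is an interval with endpoints $0$ and $R(s)\in[0,\infty]$. The function
$v\cdot(\delta_1-\delta_u)$ vanishes near $0$ and is $O(r^{-2})$, so Fubini's theorem gives
\[
\int_0^\infty v(r)\big(\delta_1(r)-\delta_u(r)\big)\,dr=\int_0^\infty T(R(s))\,ds .
\]
If $v(r)>0$ for some $r>1$, then $R(s)>1$ for all small $s$. Therefore it is enough to prove that $T(R)\geq0$
for every $R$, and that $T(R)>0$ for $1<R\leq\infty$.

Let $0<R<\infty$, and set $\Omega\defeq[1,2]\cup[3,4]\cup\cdots$ and $\Omega_R\defeq\Omega\cap[0,R]$. By
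Lemma~\ref{le:2} we have $\delta_u'=1-2\av{\one_{d_i(\Omega)}}$ and $\delta_1'=1-2\cdot\one_\Omega$ almost
everywhere. Integrating by parts,
\begin{align*}
\frac{T(R)}2
&=\av{\int_{d_i(\Omega)}\Big(\frac1r-\frac1R\Big)_+dr}-\int_{\Omega_R}\Big(\frac1r-\frac1R\Big)dr\\
&\geq\av{\int_{d_i(\Omega_R)}\Big(\frac1r-\frac1R\Big)dr}-\int_{\Omega_R}\Big(\frac1r-\frac1R\Big)dr .
\end{align*}
By~\eqref{eq:3} the mean length of $d_i(\Omega_R)$ is the length of $\Omega_R$, so the terms containing $1/R$
cancel. What remains is the sum of $\lambda(t)-\lambda(s)$ over the components $[s,t]$ of $\Omega_R$.

If $R\leq1$ this sum is zero. If $1<R\leq3$ it equals $\lambda(\min(R,2))$, which is positive by
Lemma~\ref{le:4}. If $m<R\leq m+2$ with $m\geq3$ odd, it is the sum in Lemma~\ref{le:5} with $t=\min(R,m+1)$, and
we get $T(R)\geq\lambda(2)/50>0$. The last bound does not depend on $R$, hence it holds also for $R=\infty$.
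\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:1}]
Suppose that an $L$-periodic state has a gap $g\leq r_0$. We change its sign on this gap and on its translates by
$L\Z$. Then $\nu$ decreases by $2/L$, while $\delta_u(r)$ changes by at most $2\min(r,g)/L$. By the hypothesis on
$J$, the energy strictly decreases. After finitely many steps we reach a constant or a state whose gaps all
exceed $r_0$. Hence the minimum exists by compactness, and every nonconstant minimizer $u$ has all its gaps larger
than $r_0$.

Let $\ell$ be the mean gap of $u$. The state $s_\ell$ is $L$-periodic too, and $\delta_u=\delta_\ell$ on $[0,r_0]$
by Lemma~\ref{le:2}. So $\E_J(u)-\E_J(s_\ell)$ does not change if on $(0,r_0)$ we redefine $v$ as $v_1+v_2$, with
$v_2(r)\defeq r_0^2v_2(r_0)/r^2$. The contribution of $v_1$ to this difference is nonnegative by
Lemma~\ref{le:3}, and that of $v_2$ by Theorem~\ref{th:1}. Since either $v_1\neq0$ or $v_2>0$ everywhere, one of
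them is positive unless $u$ is a translate of $s_\ell$.
\end{proof}

\section{The counterexamples}
We perturb a reflection positive kernel in such a way that no stripe lowers its energy, while the best one
becomes unstable.

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $\chi$ be the convolution of four copies of $\one_{[-1/2,1/2]}$. It is an even $C^2$ function supported in
$[-2,2]$, with $\sum_{m\in\Z}\chi(r+m)=1$ and Fourier transform
$\widehat\chi(\xi)=\big(\frac{\sin(\xi/2)}{\xi/2}\big)^4$. In case (a) we choose $b\in(a,2)$, and in case (b) we
take $b=0$. For $j\geq1$ let $R_j\defeq8^j$ and
\[
p_j(r)\defeq45R_j^{b-3}\chi(r)\cos(3\pi R_jr),
\qquad
q_j(r)\defeq p_j(r)-\frac1{27}\,p_j\Big(\frac r3\Big).
\]
The kernel is
\[
v\defeq v_0+q,\qquad v_0(r)\defeq r^{-b}e^{-r},\qquad q\defeq\sum_{j\geq j_0}q_j,
\]
with $j_0$ large. The function $q$ vanishes on $[6,\infty)$. As $j_0\to\infty$ it tends to $0$ in $C^1$, because
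$b<2$, and in $C^2$ when $b=0$. In case (a) we have
\[
r^{1-a}(r^av)'=-(b-a+r)v_0+aq+rq',
\]
which is negative everywhere for $j_0$ large. In case (b) we have $v''=e^{-r}+q''>0$ for $j_0$ large. In both
cases $v$ decreases to $0$, so it is positive and belongs to the required class.

\smallskip
\emph{The best stripes.} The transform $\widehat p_j$ is nonnegative, and it vanishes at every point of $2\pi\Z$
except $\pm3\pi R_j$. Moreover $\widehat q_j(\xi)=\widehat p_j(\xi)-\frac19\widehat p_j(3\xi)$; in particular
$q_j$ has integral zero. Since $1-2\delta_\ell(r)=\frac8{\pi^2}\sum_n n^{-2}\cos(n\pi r/\ell)$, where $n$ runs over
the odd positive integers, we get
\[
-2\int_0^\infty q_j\delta_\ell
=\frac4{\pi^2}\sum_{\substack{n\geq1\\n\text{ odd}}}\frac{\widehat q_j(n\pi/\ell)}{n^2}
=\frac4{\pi^2}\sum_{\substack{n\geq1\\\gcd(n,6)=1}}\frac{\widehat p_j(n\pi/\ell)}{n^2}.
\]
This is nonnegative for every $\ell$. It is zero whenever $\ell=1/R_i$, because $nR_i\neq3R_j$ if $3\nmid n$.

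Write $v_0(r)=\int e^{-\alpha r}d\mu(\alpha)$, with $\mu\geq0$ and
$\int\alpha^{-2}d\mu=\int_0^\infty rv_0(r)\,dr<\infty$. By Lemma~\ref{le:3}, the energy of $s_{1/\nu}$ for the
kernel $v_0$ is
\[
J\nu-2\int\frac\nu{\alpha^2}\tanh\frac\alpha{2\nu}\,d\mu(\alpha).
\]
This is a convex function of $\nu$, which tends to $0$ with $\nu$. Its minimum is at $\nu=R_j$ when $J$ equals
\[
J_j\defeq2\int\Big(\tanh z-\frac z{\cosh^2z}\Big)\frac{d\mu(\alpha)}{\alpha^2},
\qquad z=\frac\alpha{2R_j}.
\]
These numbers are positive and tend to $0$, by dominated convergence. Adding $q$ does not lower the energy of any
stripe and does not change that of $s_{1/R_j}$. Thus, for the kernel $v$,
\[
\E_{J_j}(s_{1/R_j})=\inf_{\ell>0}\E_{J_j}(s_\ell)\leq0 .
\]

\smallskip
\emph{A better state.} Fix $j\geq j_0$ and let $R=R_j$. For small $t$ let $u$ be a state with jumps
\[
x_i=\frac{2i+1}{2R}+t\sin\frac{(2i+1)\pi}R .
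\]
It is even and $1$-periodic, it has mean zero, and $\nu(u)=R$. The function $\beta_k$ in~\eqref{eq:4} is
supported within distance $2|t|$ of $k/R$, and its integral is
$\frac12\av{(d_i(k)-k/R)^2}=\frac{t^2}2\big(1-\cos\frac{2\pi k}R\big)$. Since $v$ is continuous and decays
exponentially, as $t\to0$ we have
\[
\E_{J_j}(u)-\E_{J_j}(s_{1/R})=2Rt^2\big(S(v)+o(1)\big),
\qquad
S(v)\defeq\sum_{k\geq1}(-1)^{k+1}\Big(1-\cos\frac{2\pi k}R\Big)v\Big(\frac kR\Big).
\]
It remains to prove that $S(v)<0$. With $y=e^{-\alpha/R}$ and $c=\cos(2\pi/R)>0$, the geometric series gives
\[
S(e^{-\alpha r})=\frac{y(1-y)(1-c)}{(1+y)(1+2cy+y^2)}\leq y(1-c),
\]
hence $S(v_0)\leq(1-c)v_0(1/R)\leq2\pi^2R^{b-2}$.

The weight $(-1)^k(1-\cos\frac{2\pi k}R)$ is even and $R$-periodic in $k$, and it vanishes at $k=0$. Collecting
the residue classes modulo $R$, and using $\sum_m\chi(r+m)=1$ and $\sum_m\chi((r+m)/3)=3$, we get
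\[
S(q_i)=-\frac{45}2R_i^{b-3}\sum_{k=0}^{R-1}(-1)^k\Big(1-\cos\frac{2\pi k}R\Big)
\Big(\cos\frac{3\pi R_ik}R-\frac19\cos\frac{\pi R_ik}R\Big).
\]
Modulo $R$, the weight contains only the frequencies $R/2$ and $R/2\pm1$, and the last factor only $\pm R_i/2$ and
$\pm3R_i/2$. The latter are multiples of $R$ if $i>j$, and have absolute value at most $3R/16<R/2-1$ if $i<j$. So
$S(q_i)=0$ for $i\neq j$. For $i=j$ the last factor is $\frac89(-1)^k$, so that $S(q_j)=-20R^{b-2}$. Therefore
$S(v)\leq(2\pi^2-20)R^{b-2}<0$, and we can take $u_j=u$ with a small $t\neq0$.
\end{proof}

\section{The Gaussian chain}
In this section $f(r)=e^{-r^2}$ and $v(r)=f''(r)=(4r^2-2)e^{-r^2}$, a kernel which changes sign. We set
\[
\gamma(s)\defeq\int_s^\infty rv(r)\,dr=(1+2s^2)e^{-s^2},
\qquad
G(s)\defeq\gamma(s)+\frac{s^2}2v(s)=(1+s^2+2s^4)e^{-s^2}.
\]
Lemma~\ref{le:2} gives $\int_0^\infty v\delta_\ell=I(\ell)$, and we have
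\[
P(\ell)\defeq-\ell^2I'(\ell)=\sum_{k\in\Z}(-1)^k\gamma(k\ell).
\]
By Poisson summation $I(\ell)=2\sqrt\pi\,\ell^{-2}\sum_ne^{-\pi^2n^2/4\ell^2}$, where $n$ runs over the odd
positive integers. Hence $P<0$ on $(0,\pi/2]$. On $[\pi/2,\infty)$ the function $r^2v(r)$ is positive and
decreasing, so $P'(\ell)=\frac2\ell\sum_{k\geq1}(-1)^{k+1}(k\ell)^2v(k\ell)>0$ there. Since $P(\ell)\to1$ at
infinity, $P$ has a unique zero $\ell_c>\pi/2$, which is the maximum point of $I$.

\begin{lemma}\label{le:6}
Let $h\geq\ell_c$. Every nonconstant state $u$ satisfies
\[
\int_0^\infty v(r)\delta_u(r)\,dr\leq I(h)+\Big(\nu(u)-\frac1h\Big)P(h),
\]
and equality is possible only if every gap of $u$ is at least $h$.
\end{lemma}

\begin{proof}
Among three signs, the pairs which disagree are either none or two. This gives the classical triangle
inequalities
\begin{equation}\label{eq:9}
\delta_u(a+b)\leq\delta_u(a)+\delta_u(b),
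\qquad
\delta_u(a+b)\leq2-\delta_u(a)-\delta_u(b).
\end{equation}
Let $\Delta\defeq\delta_u-\delta_h$. We estimate $\int_0^\infty v\Delta$ in three steps, using~\eqref{eq:9} only
where it is an equality for $\delta_h$.

\smallskip
\emph{The range $r>2h$.} Let $\varepsilon(r)=1$ if $\delta_h(r)\leq1/2$, and $\varepsilon(r)=-1$ otherwise.
Taking $a=b=r$ we get $\Delta(2r)\leq2\varepsilon(r)\Delta(r)$. For $r\geq\pi/2$ the ratio $v(2r)/v(r)$ decreases,
and it is smaller than $0.003$. So the equation $V(r)=v(r)+4\varepsilon(r)V(2r)$ can be solved on $[h,\infty)$ by
iteration, and $0.98\,v\leq V\leq1.02\,v$. Then
\begin{equation}\label{eq:10}
\int_h^\infty v\Delta\leq\int_h^\infty V(r)\Delta(r)\,dr-2\int_h^\infty V(2r)\Delta(2r)\,dr=\int_h^{2h}V\Delta .
\end{equation}
The function $\Theta(r)\defeq(-1)^{\lfloor r/h\rfloor}r$ satisfies $\Theta(2r)=2\varepsilon(r)\Theta(r)$ almost
everywhere, so~\eqref{eq:10} is an equality when $\Delta$ is replaced by $\Theta$. Since
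$\int_0^\infty v\Theta=P(h)$, we deduce that
\begin{equation}\label{eq:11}
P(h)=1-\gamma(h)-\int_h^{2h}rV(r)\,dr .
\end{equation}

\smallskip
\emph{The range $h<r<2h$.} Here $\Delta(r)\leq-\Delta(a)-\Delta(r-a)$ whenever $a$ and $r-a$ lie in $[0,h]$. We
average this over $a\in(r/3,2r/3)$ if $r\leq3h/2$, and we take $a=r/2$ otherwise. The result is
$\int_h^{2h}V\Delta\leq-\int_0^hY\Delta$, where
\[
Y(s)\defeq\int_h^{3h/2}\frac{6V(r)}r\,\one_{\{r/3<s<2r/3\}}\,dr+4V(2s)\one_{\{s>3h/4\}} .
\]
Thus $\int_0^\infty v\Delta\leq\int_0^hZ\Delta$, with $Z\defeq v-Y$.

\smallskip
\emph{The range $r<h$.} For $s\leq h$, integrating $\Delta(s)\leq\Delta(a)+\Delta(s-a)$ over $a\in(0,s)$ we get
$s\Delta(s)\leq2\int_0^s\Delta$. This means that $A(s)\defeq2s^{-2}\int_0^s\Delta$ is nonincreasing on $(0,h]$.
Near $0$ it equals $\nu(u)-1/h$. Since $\Delta=sA+s^2A'/2$, we have
\begin{equation}\label{eq:12}
\int_0^hZ\Delta=\Big(\nu(u)-\frac1h\Big)B(0)+\int_0^hA'B,
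\qquad
B(s)\defeq\int_s^hrZ(r)\,dr+\frac{s^2}2Z(s).
\end{equation}
The linear map $Z\mapsto B$ sends $v$ to $G-\gamma(h)$. It sends $\frac6r\one_{(r/3,2r/3)}$ to the function
which equals $r$ for $s<r/3$, equals $4r/3$ for $r/3<s<2r/3$, and vanishes afterwards. Together
with~\eqref{eq:11}, this gives $B(0)=P(h)$ and
\begin{equation}\label{eq:13}
B(s)\geq P(h)+G(s)-1-\frac13\int_h^{\max(h,3s)}rV(r)\,dr-2s^2V(2s)\one_{\{s>3h/4\}} .
\end{equation}

We claim that $B>0$ on $(0,h)$. Let first $s\leq\pi/2$. Since $P(h)\geq0$ and $h>\pi/2$, \eqref{eq:13} gives
$B(s)\geq G(s)-1-\Lambda(s)$, where
\[
\Lambda(s)\defeq0.34\big(\gamma(\pi/2)-\gamma(3s)\big)_++2.04\,s^2v(2s)\one_{\{s>3\pi/8\}} .
\]
The function $G$ increases up to $\sqrt{3/2}$ and then decreases. The first term of $\Lambda$ is nondecreasing,
and the second one decreases for $s>3\pi/8$. Evaluating at the endpoints we obtain the following bounds.
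\[
\begin{array}{c|cccccc}
s&(0,\frac\pi6]&(\frac\pi6,\frac35]&(\frac35,\frac23]&(\frac23,\frac{3\pi}8]&(\frac{3\pi}8,\frac75]&(\frac75,\frac\pi2]\\[3pt]
\hline
G-1>&0&0.08&0.125&0.175&0.49&0.32\\
\Lambda\leq&0&0.075&0.12&0.172&0.40&0.22
\end{array}
\]
Let now $\pi/2<s<h$. Then $\gamma(h)\leq\gamma(s)$, and $P(h)\geq1-2.02\,\gamma(h)$ by~\eqref{eq:11}. Moreover
$2s^2V(2s)\leq0.03\,s^4e^{-s^2}$, because $v(2s)\leq0.003\,v(s)$. Hence~\eqref{eq:13} gives
\[
e^{s^2}B(s)\geq1+s^2+1.97\,s^4-2.36(1+2s^2),
\]
which is positive because $s^2>2.46$. The claim is proved.

Since $A'\leq0$, the inequality of the lemma follows from~\eqref{eq:12}. In case of equality $A$ is constant, so
$\delta_u(s)=\nu(u)s$ on $[0,h]$, and every gap is at least $h$ by Lemma~\ref{le:2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
By~\eqref{eq:5} we have $D_f(u)=\frac\ell2\big(I(\ell)-\int_0^\infty v\delta_u\big)$. If $\ell\geq\ell_c$ we
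apply Lemma~\ref{le:6} with $h=\ell$. It gives $D_f(u)\geq0$, and in case of equality no gap is smaller than the
mean gap, so the chain is equidistant.

If $\ell<\ell_c$ we apply the lemma with $h=\ell_c$. Since $P(\ell_c)=0$, we get
$D_f(u)\geq\frac\ell2\big(I(\ell)-I(\ell_c)\big)$. To approach this value, choose even integers $M<N$ such that
$h\defeq N\ell/M$ is close to $\ell_c$. In each period of length $Mh$, change the sign of $s_h$ on $(N-M)/2$ short
intervals, apart from each other and from the jumps. The new state has mean gap $\ell$, and
$\int_0^\infty v\delta_u$ tends to $I(h)$ as the intervals shrink.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BattistoniMolteni}
F.~Battistoni and G.~Molteni.
\newblock An elementary proof for a generalization of a Pohst's inequality.
\newblock arXiv preprint, 2021.

\bibitem{BKN}
L.~B\'etermin, H.~Kn\"upfer, and F.~Nolte.
\newblock Note on crystallization for alternating particle chains.
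\newblock {\em J. Stat. Phys.}, 181:803--815, 2020. arXiv:1804.05743.

\bibitem{ChenOshita}
X.~Chen and Y.~Oshita.
\newblock Periodicity and uniqueness of global minimizers of an energy functional containing a long-range
interaction.
\newblock {\em SIAM J. Math. Anal.}, 37:1299--1332, 2005.

\bibitem{DaneriRuna}
S.~Daneri and E.~Runa.
\newblock Exact periodic stripes for minimizers of a local/nonlocal interaction functional in general dimension.
\newblock {\em Arch. Ration. Mech. Anal.}, 231:519--589, 2019. arXiv:1702.07334.

\bibitem{GLL06}
A.~Giuliani, J.~L. Lebowitz, and E.~H. Lieb.
\newblock Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions.
\newblock {\em Phys. Rev. B}, 74:064420, 2006. arXiv:cond-mat/0604668.

\bibitem{GLL09}
A.~Giuliani, J.~L. Lebowitz, and E.~H. Lieb.
\newblock Modulated phases of a one-dimensional sharp interface model in a magnetic field.
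\newblock {\em Phys. Rev. B}, 80:134420, 2009. arXiv:0905.3758.

\bibitem{Muller}
S.~M\"uller.
\newblock Singular perturbations as a selection criterion for periodic minimizing sequences.
\newblock {\em Calc. Var. Partial Differential Equations}, 1:169--204, 1993.

\bibitem{Ventevogel}
W.~J. Ventevogel.
\newblock On the configuration of a one-dimensional system of interacting particles with minimum potential
energy per particle.
\newblock {\em Physica A}, 92:343--361, 1978.

\end{thebibliography}

\end{document}
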